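\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QED}{\hfill$\square$}
\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vx}{{\bf x}}
\newcommand{\vX}{{\bf X}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vm}{{\bf m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fw}{{\mathfrak w}}
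\newcommand{\fo}{{\mathfrak o}}
\newcommand{\tN}{\tilde N}
\newcommand{\tM}{\tilde M}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.4cm}

\begin{center}
{\Large \bf Source identities of all orders and kernel functions for crystallographic elliptic Calogero-Moser systems}
\end{center}

\begin{abstract}
Langmann's elliptic source identity is extended to the Calogero-Moser systems of the groups $S_N\ltimes\Z_\ell^N$ for every possible order $\ell=2,3,4,6$ of a non-trivial automorphism of an elliptic curve. The result holds for arbitrary masses and for the Hamiltonians of all orders, under one balancing condition which is shown to be necessary. It yields completely integrable Chalykh-Feigin-Veselov-Sergeev-type deformations of the systems of Etingof, Felder, Ma and Veselov, together with kernel functions and exact joint eigenfunctions for all their Hamiltonians. At order three we give closed formulas with two-body interactions only, for $\ell=3$ and for $\ell=1$. The formula for $\ell=1$ implies the stationary case of Langmann's identity.

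\medskip

\noindent {MSC-class: 81Q05, 81R12, 33E05}
\end{abstract}

\section{Introduction}
\label{sec1}
The operator
\begin{equation}
\label{Sen}
-\sum_{J=1}^{\cN} \frac1{m_J}\frac{\partial^2}{\partial X_J^2} +
\sum_{J<K}\gamma_{JK} V(X_J-X_K),\qquad
\gamma_{JK} :=  \lambda(m_J+m_K)(\lambda m_Jm_K-1),
\end{equation}
describes particles with unequal masses. For $V(x)=1/[4\sin^2(x/2)]$, Sen \cite{Sen} discovered its eigenfunction $\prod_{J<K}\sin((X_J-X_K)/2)^{\lambda m_Jm_K}$. Langmann \cite{L} treated the case where $V$ is the Weierstrass function $\wp$ plus a constant and the sine is replaced by a theta function. The product then solves a heat-type equation, in which the derivative in the elliptic modulus has a coefficient proportional to $|\vm|:=\sum_Jm_J$. In the {\em stationary case} $|\vm|=0$ it is an eigenfunction.

This result is called a {\em source identity} because of its special cases. For masses in $\{1,-1/\lambda\}$, \eqref{Sen} is the Chalykh-Feigin-Veselov-Sergeev (CFVS) deformation \cite{CFV,Sergeev,SV} of the elliptic Calogero-Sutherland operator. These particles do not interact with particles of mass $-1$ or $1/\lambda$. With all four masses present, the stationary identity therefore says that two deformed operators, acting in different variables, agree on an explicit function up to an additive constant. Such a function is a {\em kernel function} \cite{HL}.

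Langmann and Takemura \cite{LT} found the source identity for the Inozemtsev model. Relativistic versions are due to Atai, Halln\"as and Langmann \cite{AHL} and to Atai \cite{A}, and Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR} obtained kernel identities for the higher order deformed Ruijsenaars operators; see \cite{HLrev} for a survey. All this work concerns the groups $S_N\ltimes\Z_\ell^N$ with $\ell=1$ or $2$. An elliptic curve can also have automorphisms of order $\ell=3$, $4$ or $6$, and Etingof, Felder, Ma and Veselov (EFMV) \cite{EFMV} constructed integrable elliptic Calogero-Moser systems for these groups as well. Their lowest Hamiltonian has order $\ell$, so the factorization of Schr\"odinger operators used in \cite{LT} is not available. To our knowledge, no source identity, many-body kernel function or CFVS deformation was known for them.

We prove source identities with arbitrary masses for all $\ell\in\{2,3,4,6\}$ and for the Hamiltonians of every order (Theorem~\ref{thm}). The case $\ell=2$ at order two is the stationary case of \cite{LT}. As consequences we obtain completely integrable CFVS deformations of the EFMV systems, for all particle numbers and couplings, and kernel functions for their whole commuting families (Corollary~\ref{cor1}). At order three we find closed formulas (Proposition~\ref{cubic}). One of them shows that Langmann's product function satisfies a third order identity, of which his stationary identity is a consequence. For $\ell=1$ we do not go beyond order three or beyond the stationary case. For $\ell\geq2$, the operators of order above three are given by a finite recursion and not by a closed formula.

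The main idea is to pass to the quotient of the curve by $\Z_\ell$, which is a sphere. There, all the Hamiltonians are non-commutative polynomials in the M\"obius transforms of the total momentum and of the rational version of \eqref{Sen}. We show that these polynomials can be chosen to depend polynomially on the particle number. Treating the particle number as a parameter is an idea we take from Sergeev and Veselov \cite{SV}, and the algebra $U$ below is of the kind studied by Etingof, Kalinov and Rains \cite{EKR}. Describing cyclotomic algebras by the function spaces they preserve follows Braverman, Etingof and Finkelberg \cite{BEF}. For one particle, the EFMV operators are Fuchsian operators on the sphere (see Argyres, Chalykh and L\"u \cite{ACL}), and our kernel function reduces to the Euler kernel of middle convolution \cite{Katz}. For difference operators, a kernel that intertwines entire algebras appears in the work of Rains \cite{Rains}.

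Section~\ref{sec2} states the results, Section~\ref{sec3} uses them to construct eigenfunctions, and Section~\ref{sec4} contains the proofs. An appendix lists the identities for elliptic functions that we use.

\section{Results}
\label{sec2}
Let $\ell\in\{2,3,4,6\}$ and $\eps=\ee{2\pi\ii/\ell}$. Let $\Lambda\subset\C$ be a lattice with $\eps\Lambda=\Lambda$, and let $\sigma,\wp$ be its Weierstrass functions. Choose representatives $\omega_i$ of the $\Z_\ell$-orbits in $\C/\Lambda$ that have a non-trivial stabilizer. The orders $\ell_i$ of these stabilizers are
\[
(2,2,2,2),\quad (3,3,3),\quad (4,4,2),\quad (6,3,2)\qquad\text{for }\ell=2,3,4,6,
\]
so that $\sum_i(1-1/\ell_i)=2$. The {\em mirrors} are the hypersurfaces $X_J=\eps^sX_K$ and $X_J=\eps^s\omega_i$. We write $\partial_J=\partial/\partial X_J$.

We use the following result of \cite[Theorem~3.1, Sections~4.1 and~6]{EFMV}. There are commuting $S_N\ltimes\Z_\ell^N$-invariant differential operators
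\[
L_r=\sum_{J=1}^N\partial_J^{r\ell}+\text{lower order terms},\qquad r=1,\ldots,N,
\]
with elliptic coefficients that are regular off the mirrors. By construction they depend polynomially on the couplings. They are sections of the sheaf of spherical Cherednik algebras, and of this we need only the following consequence. Near a generic point of a mirror with linear equation $x=0$, they preserve the space
\[
x^n\cdot\{\text{holomorphic germs invariant under the stabilizer of the point}\}
\]
for each {\em exponent} $n$ of that mirror. The exponents are $\lambda$ and $1-\lambda$ at $X_J=\eps^sX_K$. At $X_J=\eps^s\omega_i$ they are numbers $n_{ia}$, $0\leq a<\ell_i$, with sum $\ell_i(\ell_i-1)/2$. The exponents are otherwise arbitrary and serve as the couplings. We put $\cB_N:=\C[L_1,\ldots,L_N]$.

To introduce masses, we trade the $n_{ia}$ for complex parameters $\mu$ and $\eta=(\eta_{ia})_{1\leq a<\ell_i}$ subject to
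\begin{equation}
\label{eta}
\sum_{i}\frac1{\ell_i}\sum_{a=1}^{\ell_i-1}\eta_{ia}=0 .
\end{equation}
For a complex mass $m\neq0$ we define
\begin{equation}
\label{exps}
\begin{gathered}
d(m):=m(\mu-\lambda m),\qquad \rho_{i0}(m):=0,\qquad \rho_{ia}(m):=m\eta_{ia}+\frac{d(m)+1}2\quad(a\geq1),\\
\kappa_i(m):=\frac{\ell_i-1}{2\ell_i}-\frac1{\ell_i}\sum_a\rho_{ia}(m),\qquad
n_{ia}(m):=\ell_i\bigl(\kappa_i(m)+\rho_{ia}(m)\bigr).
\end{gathered}
\end{equation}
Then $\sum_i\kappa_i(m)=-d(m)$. The map $(\mu,\eta)\mapsto(n_{ia}(1))$ is a bijection onto the admissible exponents, so no EFMV coupling is lost. Finally, let
\begin{equation}
\label{Phi0}
\Theta(x,y):=\prod_{s=0}^{\ell-1}\sigma(x-\eps^sy),\qquad
\Phi_0(\vX):=\prod_{J<K}\Theta(X_J,X_K)^{\lambda m_Jm_K}\prod_{J=1}^{\cN}\prod_i\Theta(X_J,\omega_i)^{\kappa_i(m_J)} .
\end{equation}
Identities involving complex powers are meant locally, for any choice of branches.

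\begin{theorem}
\label{thm}
Let $\ell\in\{2,3,4,6\}$ and $\lambda\in\C\setminus\{0,1\}$. For every $r\geq1$ there is a differential operator
\begin{equation}
\label{cHr}
\cH_r=\sum_{J=1}^{\cN}m_J^{1-r\ell}\,\partial_J^{r\ell}+\text{lower order terms},
\end{equation}
defined for all $\cN$, all non-zero complex masses and all $\mu,\eta$. Its coefficients are elliptic, regular off the mirrors, and polynomial in $m_J^{\pm1},\mu,\eta$. These operators have the following properties.
\begin{itemize}
\item[(a)] If $\mu=\lambda|\vm|$, then
\begin{equation}
\label{Id1}
\cH_r\Phi_0=0\qquad\text{for all }r\geq1.
\end{equation}
If $\mu\neq\lambda|\vm|$, then $\Phi_0$ is not an eigenfunction of any operator of the form \eqref{cHr} with elliptic coefficients.
\item[(b)] If the particles form two groups with $\gamma_{JK}=0$ between the groups, then $\cH_r$ is a sum of two operators, each involving the variables of one group only.
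\item[(c)] Suppose that $N$ masses equal $1$ and the remaining $\tN$ masses equal $-1/\lambda$, and denote $\cH_r$ by $H^{(r)}_{N,\tN}(\mu,\eta)$. These operators are Laurent polynomials in $\lambda$, and they commute with each other for all $\mu,\eta$. For $\tN=0$ they lie in $\cB_N$, and the first $N$ of them generate $\cB_N$.
\item[(d)] If the masses are $1,-1/\lambda,-1,1/\lambda$ with multiplicities $N,\tN,M,\tM$, and if $\mu=\lambda|\vm|$, then
\[
\cH_r=H^{(r)}_{N,\tN}(\mu,\eta)-(-1)^{r\ell}H^{(r)}_{M,\tM}(-\mu,-\eta),\qquad H^{(r)}_{0,0}:=0 .
\]
\end{itemize}
\end{theorem}

(The proof occupies Sections~\ref{sec4.1}--\ref{sec4.4}.)

For the masses in (d), we call the four groups of variables $\vx,\tilde\vx,\vy,\tilde\vy$, and we write $F$ for $\Phi_0$.

\begin{cor}
\label{cor1}
Let $\lambda\neq0$. For all $N,\tN,\mu,\eta$, the operators $H^{(r)}_{N,\tN}(\mu,\eta)$ with $1\leq r\leq N+\tN$ commute and are algebraically independent. If
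\begin{equation}
\label{bal}
\mu=\lambda(N-M)-\tN+\tM,
\end{equation}
then, for all $r\geq1$,
\begin{equation}
\label{Id2}
\Bigl(H^{(r)}_{N,\tN}(\vx,\tilde\vx;\mu,\eta)-(-1)^{r\ell}H^{(r)}_{M,\tM}(\vy,\tilde\vy;-\mu,-\eta)\Bigr)F(\vx,\tilde\vx,\vy,\tilde\vy)=0 .
\end{equation}
\end{cor}

(See Section~\ref{sec4.5} for the proof.)

\begin{remark}
Operators of the form \eqref{cHr} that annihilate $\Phi_0$ are easy to write down. The content of the theorem is that (a) holds together with (b)--(d). We do not claim that these properties determine $\cH_r$ for general masses.
\end{remark}

\begin{remark}
In \cite{L,LT}, a violation of the balancing condition is compensated by a derivative in the modulus. For $\ell\geq3$ the curve has no modulus. On the other hand, \eqref{bal} fixes only the external coupling $\mu$. Thus $\lambda$ and the four particle numbers are arbitrary in \eqref{Id2}, whereas for $\ell=1$ they are tied by $\lambda(N-M)=\tN-\tM$.
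\end{remark}

At order three we can be explicit, and here we also allow $\ell=1$ with an arbitrary lattice. Put $g_{JK}:=\lambda m_Jm_K$, $\delta_{JK}:=1/m_J-1/m_K$ and
\[
D_{JK}:=\sum_{s=0}^{\ell-1}\left[\frac32\,\wp(X_J-\eps^sX_K)\Bigl(\frac{\partial_J}{m_J}+\eps^{-s}\frac{\partial_K}{m_K}\Bigr)+\frac{\delta_{JK}(g_{JK}+4)}4\,\wp'(X_J-\eps^sX_K)\right].
\]
For $\ell=3$, where $\wp'^2=4\wp^3-g_3$, we also put, with $n_{ia}=n_{ia}(m)$,
\begin{gather*}
A_i(m):=n_{i0}n_{i1}+n_{i0}n_{i2}+n_{i1}n_{i2}-2,\qquad B_i(m):=\tfrac12n_{i0}n_{i1}n_{i2},\\
Y(x,y):=\frac32\,\frac{\wp'(x)\wp'(y)-3g_3}{\wp'(x)-\wp'(y)} .
\end{gather*}

\begin{prop}
\label{cubic}
Let $\lambda$ and the masses $m_J$ be complex and non-zero.
\begin{itemize}
\item[(a)] Let $\ell=1$ and $|\vm|=0$, and put $\cK:=\sum_Jm_J^{-2}\partial_J^3-\sum_{J<K}\gamma_{JK}D_{JK}$. Then
\begin{equation}
\label{IdA}
\cK\Bigl(\ee{v\sum_Jm_JX_J}\prod_{J<K}\sigma(X_J-X_K)^{\lambda m_Jm_K}\Bigr)=0\qquad\text{for all }v\in\C.
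\end{equation}
\item[(b)] Let $\ell=3$, and put
\begin{equation}
\label{K3}
\begin{split}
\cK:={}&\sum_J\frac1{m_J^2}\Bigl(\partial_J^3+\sum_i\bigl[A_i(m_J)\wp(X_J-\omega_i)\partial_J+B_i(m_J)\wp'(X_J-\omega_i)\bigr]\Bigr)\\
&-\sum_{J<K}\gamma_{JK}\Bigl(D_{JK}-\frac{\delta_{JK}(g_{JK}+1)}4\,Y(X_J,X_K)\Bigr).
\end{split}
\end{equation}
If $\mu=\lambda|\vm|$, then $\Phi_0$ is an eigenfunction of $\cK$. For masses in $\{1,-1/\lambda\}$ and all $\mu,\eta$, the operator $\cK$ equals $H^{(1)}_{N,\tN}$ up to an additive constant.
\end{itemize}
\end{prop}

(See Section~\ref{sec4.6} for the proof.)

\begin{remark}
Divide \eqref{IdA} by the exponential and take the coefficient of $v$. The result says that \eqref{Sen} with $V=\wp$ annihilates $\prod_{J<K}\sigma(X_J-X_K)^{\lambda m_Jm_K}$. This is the case $|\vm|=0$ of \cite[Proposition~2.1]{L}. Indeed, replacing $\sigma$ by a theta function multiplies the product by a function of $\sum_Jm_JX_J$, and for $|\vm|=0$ such a factor does not affect the equation.
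\end{remark}

\section{Applications}
\label{sec3}
Small values of $M$ and $\tM$ in \eqref{Id2} produce joint eigenfunctions of all the Hamiltonians. Throughout this section $\lambda\neq0$ and $\eta$ are arbitrary. The case $M=\tM=0$ reads as follows.

\begin{cor}
If $\mu=\lambda N-\tN$, then the product \eqref{Phi0} with $N$ masses $1$ and $\tN$ masses $-1/\lambda$ is annihilated by all the operators $H^{(r)}_{N,\tN}(\mu,\eta)$.
\end{cor}

Next let $M=1$ and $\tM=0$. Then $h:=H^{(1)}_{1,0}(-\mu,-\eta)$ is an ordinary differential operator of order $\ell$. By Theorem~\ref{thm}(c), $H^{(r)}_{1,0}(-\mu,-\eta)=P_r(h)$ for polynomials $P_r$. Integrating \eqref{Id2} by parts gives a family of eigenfunctions with a free spectral parameter.

\begin{cor}
Let $\mu=\lambda(N-1)-\tN$, and let $\psi\neq0$ solve $h^t\psi=E\psi$, where $h^t$ is the formal transpose of $h$. For every closed contour along which the integrand is single-valued,
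\[
\Psi(\vx,\tilde\vx):=\oint F(\vx,\tilde\vx,y)\psi(y)\,dy\quad\text{satisfies}\quad
H^{(r)}_{N,\tN}\Psi=(-1)^{r\ell}P_r(E)\Psi\qquad(r\geq1).
\]
\end{cor}

If $N\geq2$ and $2\lambda\notin\Z$, the Pochhammer contour around two nearby points $x_1,x_2$ gives $\Psi\neq0$. Indeed, the leading term as $x_2\to x_1$ is given by a beta integral proportional to $1/[\Gamma(\lambda)^2\Gamma(2-2\lambda)]$.

Finally let $\tN=M=0$, and let $z$ be the quotient map defined in the appendix. By \eqref{factor} below, $F$ has the form $\Psi_1(\vx)\Psi_2(\tilde\vy)\prod_{j,K}(z(x_j)-z(\tilde y_K))$. Let $V_1$ be $\Psi_1$ times the space of symmetric polynomials in the $z(x_j)$ of degree at most $\tM$ in each variable. Let $V_2$ be the corresponding space in $\tilde\vy$, with degree bound $N$. By the dual Cauchy identity, $F$ is a non-degenerate element of $V_1\otimes V_2$. Hence \eqref{Id2} gives the following.

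\begin{cor}
Let $\mu=\lambda N+\tM$. The spaces $V_1$ and $V_2$, both of dimension $\binom{N+\tM}N$, are invariant under $H^{(r)}_{N,0}(\mu,\eta)$ and $(-1)^{r\ell}H^{(r)}_{0,\tM}(-\mu,-\eta)$, respectively. The two families act by mutually transposed matrices, and so they have the same joint spectrum on these spaces.
\end{cor}

\section{Proofs}
\label{sec4}
In Sections~\ref{sec4.1}--\ref{sec4.3} we assume only that $\lambda\neq0$.

\subsection{Theorem~\ref{thm}: identities on the sphere}
\label{sec4.1}
Let $z$ be the quotient map of the appendix, and put $z_J=z(X_J)$ and $e_i=z(\omega_i)\in\C$. Define
\[
\Phi:=\prod_{J<K}(z_J-z_K)^{\lambda m_Jm_K},\qquad \Xi:=\prod_{J,i}(z_J-e_i)^{\kappa_i(m_J)} .
\]
From \eqref{zz} and $\sum_i\kappa_i(m)=-d(m)$ we get
\begin{equation}
\label{factor}
\Phi_0={\rm const}\cdot\Xi\,\Phi\prod_J\Theta(X_J,x_\infty)^{m_J(\lambda|\vm|-\mu)} .
\end{equation}
Let $v$ and $\alpha$ be polynomials of degree at most $2$ and $4$, respectively. With $d_J=d(m_J)$, put
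\begin{align*}
S_v&:=\sum_J\Bigl(v(z_J)\partial_{z_J}-\frac{d_J}2v'(z_J)\Bigr),\\
T_\alpha&:=\sum_J\frac1{m_J}\Bigl(\alpha(z_J)\partial_{z_J}^2-\frac{d_J-1}2\alpha'(z_J)\partial_{z_J}+\frac{d_J(d_J-1)}{12}\alpha''(z_J)\Bigr)
-\sum_{J<K}\gamma_{JK}\frac{\hat\alpha(z_J,z_K)}{(z_J-z_K)^2}.
\end{align*}
Here $\alpha\mapsto\hat\alpha$ is the linear map sending $(z-c)^4$ to $(z-c)^2(z'-c)^2$ for all $c\in\C$.

\begin{lemma}
\label{lemST}
If $\mu=\lambda|\vm|$, then $S_v\Phi=T_\alpha\Phi=0$.
\end{lemma}

\begin{proof}
Clearly $S_1\Phi=0$. The equation $T_1\Phi=0$ is the rational case of Sen's identity: the two-body terms cancel by the choice of $\gamma_{JK}$, and the three-body terms cancel because the cyclic sum of $1/[(z_J-z_K)(z_J-z_L)]$ vanishes.

Now substitute $z_J\to1/(z_J-c)$ and multiply functions by $\prod_J(z_J-c)^{d_J}$. For every $\mu$, this turns $S_1$ into $-S_{(z-c)^2}$ and $T_1$ into $T_{(z-c)^4}$, as one sees from
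\[
z^d(z^2\partial_z)^2z^{-d}=z^4\partial_z^2-2(d-1)z^3\partial_z+d(d-1)z^2 .
\]
If $\mu=\lambda|\vm|$, then $d_J=\sum_{K\neq J}\lambda m_Jm_K$, and $\Phi$ changes only by a constant factor. The polynomials $(z-c)^2$ and $(z-c)^4$ span the spaces of all $v$ and all $\alpha$.
\end{proof}

The same substitution shows, for every $\mu$, that $z_J^{-d_J}S_vz_J^{d_J}$ and $z_J^{-d_J}T_\alpha z_J^{d_J}$ are termwise regular at $z_J=\infty$.

Let $R$ be the ring of polynomial functions of $\lambda^{\pm1}$, $\mu$, $\eta$ (subject to \eqref{eta}) and one more variable $\nu$. Let $\cF$ be the free associative $R$-algebra on letters $S_v,T_\alpha$, taken linear in $v$ and $\alpha$. Define an anti-involution $\iota$ of the ring $\cF$ by
\[
\iota:\quad S_v\mapsto-S_v,\qquad T_\alpha\mapsto T_\alpha,\qquad (\lambda,\mu,\eta,\nu)\mapsto(\lambda,-\mu,-\eta,\nu-\mu/\lambda).
\]
Let $\pi^\pm_{N,\tN}$ be the homomorphism that evaluates the letters as the operators above, with $N$ masses $1$ and $\tN$ masses $-1/\lambda$, at the parameters $(\pm\mu,\pm\eta)$ and $\nu=N-\tN/\lambda$. We put $\pi_N:=\pi^+_{N,0}$ and
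\[
I:=\{a\in\cF:\ \pi_N(a)=0\text{ for all }N\geq0\text{ and all }\lambda,\mu,\eta\}.
\]

\begin{lemma}
\label{lemI}
We have $\iota(I)=I$, and $\pi^\pm_{M,\tM}(I)=0$ for all $M,\tM$.
\end{lemma}

\begin{proof}
Take the masses in Theorem~\ref{thm}(d) and assume \eqref{bal}. When the masses and $\mu$ change sign, $d_J$ is unchanged and $\gamma_{JK}$ changes sign. So the operators of the full system are
\begin{equation}
\label{split}
\pi^+_{N,\tN}(a)-\pi^-_{M,\tM}(\iota a)\qquad\text{for }a=S_v,\ T_\alpha .
\end{equation}
Moreover, $\pi^+_{N,\tN}(c)=\pi^-_{M,\tM}(\iota c)$ for $c\in R$, by \eqref{bal}. Operators in different variables commute, so Lemma~\ref{lemST} and induction on the length of a word give
\[
\pi^+_{N,\tN}(a)\Phi=\pi^-_{M,\tM}(\iota a)\Phi\qquad\text{for all }a\in\cF .
\]

Let $a\in I$ and $\tN=0$. Then $D:=\pi^-_{M,\tM}(\iota a)$ annihilates $\Phi$, and its order is bounded by some $k$ independent of $N$. As a function of the last $M+\tM$ variables $z_K$, $\Phi$ is proportional to a fixed function times $\prod_KG(z_K)^{\lambda m_K}$, where $G(z)=\prod_{J\leq N}(z-z_J)$. By continuity, $G$ may be any monic polynomial of degree $N$ that does not vanish at the $z_K$.

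For $N\geq(k+1)(M+\tM)$, the $k$-jets of $G$ at the distinct points $z_K$ can be prescribed freely, with non-zero values. So the $k$-jets of these products span all $k$-jets, and $D=0$. For fixed $\lambda,\eta$ this holds at infinitely many values \eqref{bal} of $\mu$, and hence for all $\mu$. Thus $\pi^\pm_{M,\tM}(\iota I)=0$. Taking $\tM=0$ gives $\iota I\subset I$, and so $\iota I=I$.
\end{proof}

\subsection{Theorem~\ref{thm}: local conditions}
\label{sec4.2}
Write $d=d(1)$ and $\rho_{ia}=\rho_{ia}(1)$. We call the parameters {\em generic} if $\lambda\notin\frac12+\Z$ and, for each $i$, the $\rho_{ia}$ are pairwise incongruent modulo $\Z$. Generic parameters are dense.

For generic parameters, let $\cA_N$ be the algebra of symmetric differential operators $D$ in $z_1,\ldots,z_N$ with rational coefficients such that:
\begin{itemize}
\item[(A)] $D$ is regular off the diagonals, and $z_J^{-d}Dz_J^d$ is regular at generic points of $z_J=\infty$.
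\item[(B)] At generic points of $z_J=z_K$, $D$ preserves $(z_J-z_K)^n\cO^{\rm sym}$ for $n=\lambda$ and $n=1-\lambda$.
\end{itemize}
Here $\cO$ denotes the holomorphic germs, and $\cO^{\rm sym}$ those symmetric in $z_J,z_K$. Let $\cA_{N,i}\subset\cA_N$ be the subalgebra defined by the further condition
\begin{itemize}
\item[(C$_i$)] At generic points of $z_J=e_i$, $D$ preserves $(z_J-e_i)^{\rho_{ia}}\cO$ for $0\leq a<\ell_i$.
\end{itemize}

We have $\pi_N(\cF)\subset\cA_N$. Only (B) for $T_\alpha$ needs a comment. Let $u=z_J-z_K$ and $f\in\cO^{\rm sym}$. Then $u^{-n}T_\alpha(u^nf)$ is even in $u$ and has at most a double pole. The coefficient of that pole contains the factor $n(n-1)-\lambda(\lambda-1)=0$.

Let $p$ be the symbol of $\partial_z$, and define spaces graded by the degree in $p$:
\begin{align*}
\fw&:={\rm span}\{z^jp^k:\ k\geq1,\ 0\leq j\leq2k\},\\
\fw_i&:={\rm span}\{(z-e_i)^jp^k:\ k\geq1,\ k(1-1/\ell_i)\leq j\leq 2k\}\subset\fw .
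\end{align*}
The spaces $\fo:=\C\oplus\fw$ and $\fo_i:=\C\oplus\fw_i$ are closed under multiplication. Since $\sum_i(1-1/\ell_i)=2$, the intersection $\bigcap_i\fw_i$ is non-zero in degree $k$ only if every $\ell_i$ divides $k$, and then it is one-dimensional. By \eqref{dz}, it has the basis
\[
f_r:=\bigl((dz/dx)\,p\bigr)^{r\ell},\qquad r\geq1 .
\]
Note that $f_r$ is the symbol of $\partial_x^{r\ell}$.

\begin{lemma}
\label{lemsym}
The principal symbols of the elements of $\cA_N$ and of $\cA_{N,i}$ lie in $(\fo^{\otimes N})^{S_N}$ and in $(\fo_i^{\otimes N})^{S_N}$, respectively. Moreover, $\bigcap_i\cA_{N,i}=\Xi^{-1}\cB_N\Xi$.
\end{lemma}

\begin{proof}
Suppose that an operator is meromorphic along $\zeta=0$ and preserves $\zeta^\rho\cO$ for $n$ values of $\rho$ that are pairwise incongruent modulo $\Z$. Expand it as
\begin{equation}
\label{expand}
\sum_j\zeta^jD_j(\vt),\qquad \vt=\zeta\partial_\zeta,
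\end{equation}
where each $D_j$ is a polynomial whose coefficients are operators in the other variables. For $h>0$, the polynomial $D_{-h}$ vanishes at the $nh$ distinct points $\rho,\rho+1,\ldots,\rho+h-1$. So its principal symbol is divisible by $\vt^{nh}$, where we use $\vt$ also for the symbol.

Apply this to (B), with $\zeta=(z_J-z_K)^2$ and $n=2$. It shows that the principal symbol has no pole on the diagonals. Hence the symbol is a polynomial, and (A) gives the degree bounds that define $\fo$. Applying the same observation to (C$_i$), with $\zeta=z_J-e_i$ and $n=\ell_i$, gives the bounds that define $\fo_i$.

The operators in $\Xi^{-1}\cB_N\Xi$ satisfy (B) and (C$_i$), by \eqref{exps} and the result of \cite{EFMV} quoted in Section~\ref{sec2}. They are regular at $z_J=e_i$ because $\rho_{i0}=0$. They satisfy the condition at infinity because $\sum_i\kappa_i(1)=-d$. Conversely, the principal symbol of an element of $\bigcap_i\cA_{N,i}$ is a symmetric polynomial in the $f_1(z_J,p_J)$. So it is the symbol of an element of $\Xi^{-1}\cB_N\Xi$. Subtract that element and use induction on the order.
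\end{proof}

Let $f\in\fw$ be homogeneous of degree $k$. A {\em lift} of $f$ is a Lie polynomial $t(f)$ in the letters of $\cF$, with coefficients polynomial in $\eta$, that has three properties. Each of its terms contains at most $k-1$ letters $T$. It satisfies $\iota t(f)=(-1)^kt(f)$. For arbitrary masses, the corresponding operator has the principal symbol
\begin{equation}
\label{symb}
\sum_Jm_Jf(z_J,p_J/m_J).
\end{equation}
Thus $S_v$ lifts $vp$, $T_\alpha$ lifts $\alpha p^2$, and the commutator of two lifts is a lift of the Poisson bracket. We call a lift {\em $i$-local} if $\pi_N$ maps it into $\cA_{N,i}$ for all $N$ and all generic parameters.

\begin{lemma}
\label{lemlift}
Every homogeneous element of $\fw$ has a lift, and every homogeneous element of $\fw_i$ has an $i$-local lift.
\end{lemma}

\begin{proof}
Put $\zeta=z-e_i$ and $\vt=\zeta p$. Then $\fw_i$ is spanned by the $\zeta^n\vt^k$ with $k\geq1$ and $-k/\ell_i\leq n\leq k$, and
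\begin{equation}
\label{PB}
\{\zeta^n\vt^k,\zeta^{n'}\vt^{k'}\}=(kn'-k'n)\,\zeta^{n+n'}\vt^{k+k'-1}.
\end{equation}
For unit masses, expand operators as in \eqref{expand} in the variable $\zeta=z_J-e_i$. Terms with $j\geq0$ satisfy (C$_i$). So $S_{\zeta^2}$ and $T_{\zeta^2}$ are $i$-local lifts of $\zeta\vt$ and $\vt^2$.

The term $j=0$ of $T_{\zeta^2}$ is $\vt^2-d\vt$ plus an operator in the other variables, and the only negative term of $S_1$ is $\zeta^{-1}\vt$. Let $A:=-\frac12\,{\rm ad}\,T_{\zeta^2}$. It follows that, for any polynomial $\varphi$, the only negative term of $\varphi(A)S_1$ is
\[
\zeta^{-1}\vt\,\varphi\Bigl(\vt-\frac{d+1}2\Bigr).
\]
For $\varphi(A)=\prod_{a\geq1}(A-\eta_{ia})$ this term is $\zeta^{-1}\prod_{a\geq0}(\vt-\rho_{ia})$, which satisfies (C$_i$). Also, $\iota$ anticommutes with each factor $A-\eta_{ia}$. So we have an $i$-local lift of $\zeta^{-1}\vt^{\ell_i}$.

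The term $j=0$ of $S_{\zeta^2}$ acts only in the other variables. Hence $[S_{\zeta^2},A^{k-1}S_1]$ has no negative term, and it is an $i$-local lift of $-(k+1)\vt^k$.

The symbols obtained so far generate $\fw_i$ under \eqref{PB}. Indeed, the bracket with $\vt^2$ raises $k$ by one whenever $n\neq0$. For $n\geq1$, the bracket with $\zeta\vt^2$ sends $\zeta^n\vt^n$ to $n\zeta^{n+1}\vt^{n+1}$, and the bracket with $\zeta^{-1}\vt^{\ell_i+1}$ sends $\zeta^{-n}\vt^{n\ell_i}$ to $-n\zeta^{-n-1}\vt^{(n+1)\ell_i}$. This proves the second claim. The same brackets, with $\ell_i$ replaced by $1$ and $\varphi=1$, prove the first.
\end{proof}

\subsection{Theorem~\ref{thm}: Hamiltonians for all particle numbers}
\label{sec4.3}
Let $U:=\cF/I$. Let $U_k$ consist of the elements whose images under all the $\pi_N$ have order at most $k$. Given a homogeneous basis of $\fw$ and a lift of each basis element, a {\em monomial} is a product of these lifts, averaged over all orderings of the factors. The empty product $1$ is included. The degree of a monomial is the sum of the degrees of its factors, and $\iota$ multiplies a monomial of degree $j$ by $(-1)^j$.

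\begin{lemma}
\label{lemPBW}
For any choice of basis and lifts, the monomials of degree at most $k$ form an $R$-basis of $U_k$. For generic parameters and $N\geq k$, their images form a basis of the operators of order at most $k$ in $\cA_N$. The same holds for $\cA_{N,i}$, with the monomials in $i$-local lifts of a basis of $\fw_i$.
\end{lemma}

\begin{proof}
Under $\pi_N$, the symbol of a monomial is a product of power sums $\sum_Jf(z_J,p_J)$. We use two standard facts. First, a sum $\sum f^{(1)}(z_{J_1},p_{J_1})\cdots f^{(n)}(z_{J_n},p_{J_n})$ over distinct indices is a polynomial, independent of $N$, in the power sums of products of the $f^{(j)}$. Here the power sum of $1$ is $N$. Second, the products of at most $N$ power sums of basis elements of $\fw$ are linearly independent. Together with Lemma~\ref{lemsym} and induction on the order, these facts give the statements about $\cA_N$ and $\cA_{N,i}$. They also give linear independence over $R$.

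It remains to show that the monomials span $U_k$. For each $a\in\cF$ there are a number $n_0$ and symmetric operators $a_n$ in $n$ variables, all independent of $N$, such that
\[
\pi_N(a)=\sum_{B\subset\{1,\ldots,N\},\ |B|\leq n_0}a_{|B|}(z_B).
\]
This is true for $S_v$, $T_\alpha$ and $\nu$, and it is preserved by sums and products. By inclusion and exclusion,
\[
a_n=\sum_{B\subset\{1,\ldots,n\}}(-1)^{n-|B|}\pi_{|B|}(a)(z_B).
\]
If $a\in U_k$, then $a_n$ has order at most $k$. By Lemma~\ref{lemsym}, its symbol of order $k$ lies in $(\fo^{\otimes n})^{S_n}$ for generic parameters. This symbol is polynomial in $\lambda^{\pm1},\mu,\eta$, so each of its coefficients lies in that space. By the first fact, there is one $R$-linear combination of monomials of degree $k$ that has the same symbol of order $k$ as $a$ under every $\pi_N$. The difference lies in $U_{k-1}$, and $U_{-1}=0$.
\end{proof}

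Fix a homogeneous basis of $\fw$ that contains the $f_r$, and fix lifts of its elements.

\begin{lemma}
\label{lemW}
For every $r\geq1$ there is an element
\begin{equation}
\label{Wr}
W_r=t(f_r)+\bigl(\text{an $R$-linear combination of monomials of degrees }1,\ldots,r\ell-1\bigr)
\end{equation}
of $\cF$ such that $\iota W_r=(-1)^{r\ell}W_r$, and $\Xi\,\pi_N(W_r)\,\Xi^{-1}\in\cB_N$ for all $N$ and all generic parameters.
\end{lemma}

\begin{proof}
Let $k=r\ell$. For each $i$, choose $i$-local lifts of a homogeneous basis of $\fw_i$, and complete them to lifts of a basis of $\fw$. Let $U^{(i)}\subset U_k$ be the $R$-span of the monomials of degree at most $k$ in the $i$-local lifts. By Lemma~\ref{lemPBW}, the natural map
\[
\Delta:\ U_k\to\bigoplus_iU_k/U^{(i)}
\]
is a map between free $R$-modules of finite rank with bases of monomials, and it does not raise the degree. Its degree-preserving part $\Delta_0$ has constant entries: it is the natural map $\Sym(\fw)\to\bigoplus_i\Sym(\fw)/\Sym(\fw_i)$ in degrees at most $k$. So $\ker\Delta_0$ is the part of degree at most $k$ of the symmetric algebra on $f_1,f_2,\ldots$.

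Call a point $(\lambda,\mu,\eta,\nu)$ {\em good} if the parameters are generic and $\nu=N$ is an integer with $N\geq k$. Good points are Zariski dense. At a good point, Lemmas~\ref{lemsym} and~\ref{lemPBW} identify $\ker\Delta$ with the operators of order at most $k$ in $\cB_N$. This space has the same dimension as $\ker\Delta_0$. Hence
\begin{equation}
\label{rank}
{\rm rank}\,\Delta={\rm rank}\,\Delta_0\qquad\text{at good points.}
\end{equation}

Let $\Pi$ be a constant, degree-preserving projection of the target onto the image of $\Delta_0$. Start with $W=t(f_r)$, for which $\Pi\Delta W$ has degree less than $k$. The top component of $\Pi\Delta W$ equals $\Delta_0b$ for some $R$-linear combination $b$ of monomials of the same degree. Replacing $W$ by $W-b$ lowers the degree of $\Pi\Delta W$. After finitely many steps we have $\Pi\Delta W=0$.

The same recursion shows that, at every point, $\Pi\Delta$ maps onto the image of $\Delta_0$. By \eqref{rank}, the inclusion $\ker\Delta\subset\ker\Pi\Delta$ is therefore an equality at good points. So $\Delta W$ vanishes at all good points, and hence identically. This means that $W\in\bigcap_iU^{(i)}$.

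By Lemma~\ref{lemI}, $\iota$ acts on $U$, and it preserves each $U^{(i)}$. Each $U^{(i)}$ also contains $1$. Let $W_r$ be $\frac12(W+(-1)^k\iota W)$ with its term of degree zero removed. Then $W_r$ has the form \eqref{Wr} and the required parity, and it lies in every $U^{(i)}$. So $\pi_N(W_r)\in\bigcap_i\cA_{N,i}$ for all $N$, and Lemma~\ref{lemsym} applies.
\end{proof}

We now define
\begin{equation}
\label{Hdef}
H^{(r)}_{N,\tN}(\mu,\eta):=\Xi\,\pi^+_{N,\tN}(W_r)\,\Xi^{-1}
\end{equation}
and check the claims made about these operators in Theorem~\ref{thm}(c). They are polynomial in $\lambda^{\pm1},\mu,\eta$. Since $\cB_N$ is commutative and generic parameters are dense, $[W_r,W_{r'}]\in I$. By Lemma~\ref{lemI}, the operators \eqref{Hdef} commute for all $N,\tN$ and all parameters.

For generic parameters, $H^{(r)}_{N,0}$ is a polynomial in $L_1,\ldots,L_N$. Its coefficients are found by successively subtracting principal symbols, so they are polynomial in $\lambda^{\pm1},\mu,\eta$. The expansion therefore holds for all parameters. For $r\leq N$ it is $L_r$ plus a polynomial in $L_1,\ldots,L_{r-1}$, so the first $N$ operators generate $\cB_N$.

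\subsection{Theorem~\ref{thm}: arbitrary masses}
\label{sec4.4}
For arbitrary masses, the ordinary product of two operators would destroy property (b). We therefore evaluate $W_r$ with a different product. Let $\lambda\neq1$, and put
\[
Q_J:=\lambda m_J-\frac1{m_J},\qquad\text{so that}\qquad \gamma_{JK}=\lambda m_Jm_K(Q_J+Q_K).
\]
A {\em splitting} is a partition of the particles into sets $B,B'$ such that, for some $q$, we have $Q_J=q$ on $B$ and $Q_J=-q$ on $B'$. Two non-empty groups as in (b) form a splitting.

To a letter $a=S_v$ or $T_\alpha$ we attach a sequence of operators $a^{[n]}$, $n\geq0$. It is obtained by multiplying the one-body term of particle $J$ by $Q_J^n$, and the term of the pair $J,K$ by $\frac12(Q_J^n+Q_K^n)$. For two sequences we define
\begin{align*}
[a,b]^{[n]}&:=[a^{[n]},b^{[0]}],\\
(a\star b)^{[n]}&:=\frac12[a^{[n]},b^{[0]}]+\frac{a^{[n+1]}b^{[0]}+b^{[1]}a^{[n]}}{2(\lambda-1)} .
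\end{align*}
Consider the following two properties of a sequence $a$.
\begin{itemize}
\item[(i)] If $\mu=\lambda|\vm|$, then $a^{[0]}\Phi=0$.
\item[(ii)] For every splitting, $a^{[n]}=q^na_B+(-q)^na_{B'}$, where $a_B$ and $a_{B'}$ are independent of $n$ and involve only the variables in $B$ and in $B'$, respectively.
\end{itemize}
The letters have both properties. Both are evidently inherited by linear combinations and by $[a,b]$, and (i) is inherited by $a\star b$. As for (ii), the mixed products $a_Bb_{B'}$ and $a_{B'}b_B$ occur in $a^{[n+1]}b^{[0]}+b^{[1]}a^{[n]}$ with the coefficients $q^{n+1}-q\cdot q^n=0$ and $(-q)^{n+1}+q(-q)^n=0$. So (ii) holds for $a\star b$, with
\begin{equation}
\label{starB}
(a\star b)_B=\frac12[a_B,b_B]+\frac{q}{2(\lambda-1)}(a_Bb_B+b_Ba_B),
\end{equation}
and with the same formula for $B'$ after $q\to-q$.

Evaluate \eqref{Wr} as a sequence. Inside the lifts use the bracket of sequences, and replace products of lifts by $\star$-products, bracketed from the left. In the coefficients, put
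\[
\nu=\sum_Jm_J\frac{Q_J+\lambda-1}{2(\lambda-1)} .
\]
Define $\cH_r:=\Xi\,W_r^{[0]}\,\Xi^{-1}$, written in the variables $X_J$. Its coefficients are elliptic and polynomial in $m_J^{\pm1},\mu,\eta$. They are regular off the mirrors, by the remark after Lemma~\ref{lemST}. A monomial of degree $j$ gives an operator of order at most $j$, so \eqref{symb} for $f=f_r$ gives \eqref{cHr}. Since $W_r$ has no term of degree zero, it has properties (i) and (ii). Property (i) and \eqref{factor} give \eqref{Id1}, and property (ii) gives (b).

The masses $1$ and $-1/\lambda$ have $Q_J=\lambda-1$, and the masses $-1$ and $1/\lambda$ have $Q_J=1-\lambda$. So in (c) and (d) we have a splitting with $q=\lambda-1$, and $\nu=N-\tN/\lambda$. By \eqref{starB},
\[
(a\star b)_B=a_Bb_B,\qquad (a\star b)_{B'}=-b_{B'}a_{B'} .
\]
Hence $(W_r)_B=\pi^+_{N,\tN}(W_r)$. For empty $B'$ this identifies $\cH_r$ with \eqref{Hdef}, which proves (c). Under \eqref{bal}, \eqref{split} and induction give
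\[
(W_r)_{B'}=-\pi^-_{M,\tM}(\iota W_r)=-(-1)^{r\ell}\pi^-_{M,\tM}(W_r).
\]
Since $\kappa_i(m)$ is unchanged when $m$, $\mu$ and $\eta$ all change sign, this proves (d).

Finally let $\mu\neq\lambda|\vm|$, and suppose that $\cH\Phi_0=E\Phi_0$ for an operator $\cH$ of the form \eqref{cHr} with elliptic coefficients. By \eqref{factor} and \eqref{quasi}, continuing $X_1$ along a suitable period multiplies $\Phi_0$ by a constant times $\ee{cX_1}$, with $c\neq0$. Therefore
\[
\ee{-ncX_1}\Phi_0^{-1}\,\cH\bigl(\ee{ncX_1}\Phi_0\bigr)=E\qquad\text{for all }n\in\Z .
\]
The left side is a polynomial in $n$ with leading term $m_1^{1-r\ell}(cn)^{r\ell}$. This contradiction completes the proof of (a). \QED

\subsection{Corollary~\ref{cor1}}
\label{sec4.5}
For $\lambda\neq1$, commutativity and \eqref{Id2} follow from parts (a), (c) and (d) of Theorem~\ref{thm}. They extend to $\lambda=1$ by continuity, since the operators are Laurent polynomials in $\lambda$. Let $k_J$ be the symbol of $\partial_J$. The principal symbols are $\sum_Jm_J\xi_J^r$ with $\xi_J=(k_J/m_J)^\ell$. For $1\leq r\leq N+\tN$, their Jacobian in the $\xi_J$ is a non-zero multiple of the Vandermonde determinant. This gives algebraic independence. \QED

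\subsection{Proposition~\ref{cubic}}
\label{sec4.6}
Let $\Psi$ be the function in \eqref{IdA} if $\ell=1$, and let $\Psi=\Phi_0$ with $\mu=\lambda|\vm|$ if $\ell=3$. We first show that $\cR:=\cK\Psi/\Psi$ has no pole at a generic point of $X_J=X_K$. Write $x=X_J$, $y=X_K$, $u=x-y$, $a=1/m_J$ and $b=1/m_K$, and drop the indices on $g,\delta,\gamma$. Then
\[
\gamma=g(g-1)(a+b),\qquad \lambda(m_J+m_K)=g(a+b),\qquad Q_J-Q_K=-(g+1)\delta .
\]

For $\ell=3$, put $h_i=-\mu-\eta_{i1}-\eta_{i2}$. By \eqref{exps}, $n_{i0}(m)=\lambda m^2+mh_i$. The other two exponents have the form $\frac12(3-\lambda m^2)+m\cdot{\rm const}$, where the two constants add up to $-h_i$. This gives
\begin{equation}
\label{Ai}
\frac{A_i(m_J)}{m_J^2}=\frac1{4m_J^2}-\frac34\lambda^2m_J^2-\frac32h_iQ_J+(\text{a term independent of }m_J).
\end{equation}
Write $\Psi=u^g\ee{\phi}$. We have $\sigma(u)=u(1+O(u^4))$, and for $\ell=3$ we also use \eqref{self}. Up to $O(u^4)$ and terms independent of $x$ and $y$, we get
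\[
\phi=m_JG(x)+m_KG(y)+\frac\lambda2\bigl(m_J^2\chi(x,x)+2m_Jm_K\chi(x,y)+m_K^2\chi(y,y)\bigr),
\]
where $\chi(x,y)=\sum_{s=1}^{\ell-1}\log\sigma(x-\eps^sy)$ is symmetric up to a constant, and
\[
G''(x)=-\lambda\sum_{L\neq J,K}m_L\sum_{s=0}^{\ell-1}\wp(x-\eps^sX_L)-\sum_ih_i\wp(x-\omega_i).
\]
For $\ell=1$, the function $\chi$ and the sum over $i$ are absent. Let $w(x)=\sum_i\wp(x-\omega_i)$ if $\ell=3$, and $w=0$ if $\ell=1$. Put
\[
j(t):=G'(t)+\lambda m_J\partial_t\chi(t,x)+\lambda m_K\partial_t\chi(t,y).
\]
Then $a\phi_x=j(x)$ and $b\phi_y=j(y)$, up to $O(u^3)$. On $u=0$ we have $a^2\phi_{xx}-b^2\phi_{yy}=\delta j'$, and \eqref{wid} gives $j'=G''-\frac13g(a+b)w$.

Consider first the third derivatives and the term $s=0$ of $D_{JK}$. Recall that $\wp(u)=u^{-2}+O(u^2)$. These terms contribute $\gamma\delta\,[(g-2)-\frac32g+\frac12(g+4)]=0$ to the coefficient of $u^{-3}$ in $\cR$. Their remaining singular part is
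\[
\frac{3g(g-1)\delta}{2u^2}(a\phi_x-b\phi_y)+\frac{3g}u\bigl(a^2\phi_{xx}-b^2\phi_{yy}+a^2\phi_x^2-b^2\phi_y^2\bigr).
\]
This is a simple pole with residue
\begin{equation}
\label{res1}
\tfrac32g(g+1)\delta j'=-\tfrac32g(Q_J-Q_K)G''-\tfrac12g^2(g+1)(a^2-b^2)w .
\end{equation}
Any other term $c_J\partial_J+c_K\partial_K$ of $\cK$ contributes the residue $g(c_J-c_K)$. By \eqref{Ai} and $\gamma_{JL}/m_J=\lambda m_L(Q_J+Q_L)$, the one-body terms and the pairs involving a third particle together give
\begin{equation}
\label{res2}
\tfrac32g(Q_J-Q_K)G''+\tfrac14g(1+3g^2)(a^2-b^2)w .
\end{equation}
By \eqref{wid}, the terms $s\neq0$ of $D_{JK}$ give
\begin{equation}
\label{res3}
-\tfrac12g^2(g-1)(a^2-b^2)w .
\end{equation}
The sum of \eqref{res1}--\eqref{res3} is $\frac14g(1-g^2)(a^2-b^2)w=-\frac14\gamma\delta(g+1)w$. This is zero for $\ell=1$. For $\ell=3$ it is cancelled by the last term of \eqref{K3}, because $Y$ has the residue $w$ by \eqref{wid}.

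\medskip

(a) Here $\cR=\cR(\vX,v)$ is a polynomial in $v$. Since $|\vm|=0$, \eqref{quasi} shows that the shift $X_J\to X_J+\Omega$ has the same effect on $\cR$ as $v\to v-\lambda m_J\hat\Omega$. So $\cR$ has no poles on the translated diagonals either, and it is entire. Its top coefficient in $v$ is elliptic, hence constant.

Suppose that the degree in $v$ is positive. Under $X_1\to X_1+\Omega$, the next coefficient then increases by a fixed non-zero multiple of $\hat\Omega$. Being entire, this coefficient is linear in $X_1$, and this contradicts Legendre's relation. So $\cR$ is a constant. It changes sign under $(\vX,v)\to(-\vX,-v)$, and therefore it is zero.

\medskip

(b) By \eqref{factor}, $\cR$ is elliptic in each variable. It is also invariant under each map $X_J\to\eps X_J$, so it has no poles at $X_J=\eps^sX_K$. At $X_J=\omega_i$ it has at most a triple pole, and by invariance only the power $(X_J-\omega_i)^{-3}$ can occur. With $n=n_{i0}(m_J)$, the coefficient of this power is $m_J^{-2}$ times
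\[
n(n-1)(n-2)+A_in-2B_i=\prod_{a=0}^2(n-n_{ia})=0 .
\]
So $\cR$ is constant.

For unit masses, \cite[Proposition~4.1]{EFMV} states that $L_1$ has the form \eqref{K3} with some constants $A_i,B_i$, and these constants are fixed by the exponents. Thus $\cK-H^{(1)}_{N,0}$ is constant. For the masses in Theorem~\ref{thm}(d), $\cK$ splits as $\cK_{N,\tN}(\mu,\eta)+\cK_{M,\tM}(-\mu,-\eta)$, where the subscripts count the masses $1$ and $-1/\lambda$. Take $\tN=0$ and compare with \eqref{Id2}. We find that $F$ is an eigenfunction of $(\cK_{M,\tM}-H^{(1)}_{M,\tM})(-\mu,-\eta)$. The argument with jets in the proof of Lemma~\ref{lemI} shows that this operator is a constant for infinitely many $\mu$. It is polynomial in $\mu$, so it is a constant for every $\mu$. \QED

\appendix

\section{Elliptic functions}
For $\Omega\in\Lambda$ there is a number $\hat\Omega$ such that
\begin{equation}
\label{quasi}
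\sigma(x+\Omega)=\pm\ee{\hat\Omega(x+\Omega/2)}\sigma(x).
\end{equation}
By Legendre's relation, $\hat\Omega$ is not a constant multiple of $\Omega$.

Let $\ell\geq2$. From $\sigma(\eps x)=\eps\sigma(x)$ we get $\Theta(\eps x,y)=\Theta(x,y)=-\Theta(y,x)$. Since $\sum_s\eps^s=0$, the multipliers of $\Theta(\cdot,y)$ do not depend on $y$. Fix a point $x_\infty$ with trivial stabilizer. Then $z(x):=\Theta(x,0)/\Theta(x,x_\infty)$ is an invariant elliptic function of degree $\ell$, so it is the quotient map onto the sphere. Comparing divisors, and using antisymmetry in the first formula, we obtain
\begin{gather}
\label{zz}
z(x)-z(y)={\rm const}\cdot\frac{\Theta(x,y)}{\Theta(x,x_\infty)\Theta(y,x_\infty)},\\
\label{dz}
(dz/dx)^\ell={\rm const}\cdot\prod_i(z-e_i)^{\ell-\ell/\ell_i},
\end{gather}
with non-zero constants.

For $\ell=3$, the function $w(x)=\sum_i\wp(x-\omega_i)$ satisfies
\begin{equation}
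\label{wid}
w(x)=-3\eps^s\wp\bigl((1-\eps^s)x\bigr)=\wp(x)-\frac{g_3}{\wp(x)^2},\qquad s=1,2 .
\end{equation}
Indeed, these functions have the same principal parts, and all of them are multiplied by $\eps$ under $x\to\eps x$. Finally,
\begin{equation}
\label{self}
\frac13\sum_i\log\Theta(x,\omega_i)=\frac12\sum_{s=1}^2\log\sigma\bigl((1-\eps^s)x\bigr)+{\rm const},
\end{equation}
because both sides have the second derivative $-w$, and both are invariant under $x\to\eps x$ up to additive constants.

\end{document}
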